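# Harmonic curvature in dimension four: finiteness and rigidity outside the five standard classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski showed that a four-manifold with harmonic curvature which lies outside five standard classes has orthogonal coordinates diagonalizing its curvature. We prove that these metrics have no functional freedom. Each is determined by R, ∇R and ∇²R at one regular point, and their germs are parametrized by a semialgebraic subset of ℝ³⁰. We also prove that a compact four-manifold with harmonic curvature and nonzero Euler characteristic belongs to the five classes if it is a warped product on some open set, or if its isometry group has dimension at least two.

## 1. Introduction

Manifolds are connected and without boundary. A metric has *harmonic curvature* if div R = 0, that is, if Ric is a Codazzi tensor. Such a metric has constant scalar curvature s and is real-analytic [DG]. In dimension four we call it *standard* if it is locally of one of the five types listed in [D]:

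- Einstein;
- conformally flat;
- the product of a line and a conformally flat three-manifold;
- a product of two surfaces of constant curvature;
- a warped product $(h\times h^c)/(K+c)^2$ of surface metrics, where $h^c$ has constant curvature $c$, and the curvature $K$ of $h$ makes $(K+c)^3+3(K+c)\Delta K-6|dK|^2$ constant.

Otherwise we call it *nonstandard*. No compact nonstandard example is known.

### Previous results

The best general result is due to Derdzinski [D, Lemma 1.1, Theorems 1.2 and 1.3]. A four-dimensional metric with harmonic curvature is nonstandard exactly when it is locally irreducible and both Ric and $W^+$ have simple spectrum on a dense open set. There it has orthogonal coordinates that diagonalize R, and its connection and curvature components satisfy a system of polynomial equations. These equations are only necessary conditions, and they do not show whether the metrics depend on arbitrary functions.

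The known nonstandard examples are *maximally warped* metrics $dt^2+\sum_{j=2}^4h_j(t)^2dx_j^2$, found by Derdzinski and Piccione [DP]. They form a five-parameter family, and some are complete. The same authors proved that a compact *global* nontrivial warped product with harmonic curvature cannot have simple Ricci spectrum. They left open the case of compact manifolds that are only *locally* warped products, even for maximally warped metrics (see also [DP2]).

Among global results, Bourguignon [B] proved that a compact example with nonzero signature is Einstein. Lai and Wu [LW] recently classified the complete examples with $\mathrm{Ric}_2\ge0$ whose Ricci tensor is not positive definite.

### New results

The first theorem strengthens the main theorem of [D] under the same hypotheses.

**Theorem 1.** *Every nonstandard four-manifold has a dense open set of regular points (defined in §4), and the following hold.*

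1. *If $p\in M$ and $p'\in M'$ are regular points of nonstandard manifolds, then every linear isometry $T_pM\to T_{p'}M'$ preserving $R,\nabla R,\nabla^2R$ is the differential of a local isometry.*
2. *There is a semialgebraic set $\mathcal E\subset\mathbb R^{30}$ whose points correspond bijectively to the isometry classes of germs of nonstandard metrics at regular points, equipped with an orthonormal Ricci eigenbasis.*

So the whole local classification outside the five classes is a finite-dimensional algebraic problem. Nothing similar holds for standard metrics: $\phi^2g_{\mathrm{Eucl}}$ has harmonic curvature for every positive harmonic function $\phi$.

**Theorem 2.** *A compact four-manifold $(M,g)$ with harmonic curvature is standard in each of these cases:*

1. *some open subset is a warped product, and either $\chi(M)\ne0$ or $M$ is aspherical;*
2. *$\chi(M)\neq0$ and $\dim\mathrm{Isom}(M,g)\ge2$;*
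3. *$\chi(M)<0$ and $\dim\mathrm{Isom}(M,g)\ge1$.*

*Moreover, no compact four-manifold with harmonic curvature is locally maximally warped and has simple Ricci spectrum at some point.*

The last assertion answers, in dimension four, the question from [DP] mentioned above. Theorem 2 rests on the following local result.

**Theorem 3.** *Let $\Sigma$ be a two-dimensional component of the zero set of a Killing field $\xi$ on a nonstandard four-manifold.*

1. *The field $\xi$ is a Ricci eigenvector field, and $\xi^\perp$ is integrable.*
2. *Near each point of $\Sigma$ there is a Killing field that commutes with $\xi$ and does not vanish identically on $\Sigma$.*
3. *No such field has a zero on $\Sigma$.*

*Consequently $\Sigma$ carries a tangent line field.*

I do not obtain the full classification. It remains open whether every nonstandard metric is maximally warped, and whether a compact one exists.

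## 2. The structure equations

Let $g$ be nonstandard, and put $b=\mathrm{Ric}-sg/4$. Call a point *generic* if Ric and $W^+$ have simple spectrum there. Near such a point $g=\sum e^{2u_i}dx_i^2$, and the frame $e_i=e^{-u_i}\partial_i$ diagonalizes R. Write $D_i$ for differentiation along $e_i$, and put

$$F_{ij}=D_iu_j,\quad K_{ij}=R(e_i,e_j,e_i,e_j),\quad \sigma_{ij}=W(e_i,e_j,e_i,e_j),\quad\lambda_i=b(e_i,e_i).$$

The indices $i,j,k,l$ are always distinct. We have

$$[e_i,e_j]=F_{ji}e_i-F_{ij}e_j,\qquad K_{ij}=\sigma_{ij}+\tfrac12(\lambda_i+\lambda_j)+\tfrac{s}{12},$$

as well as $\sigma_{ij}=\sigma_{kl}$ and $\sigma_{ij}+\sigma_{ik}+\sigma_{il}=0$. Both $W^+$ and $W^-$ have the eigenvalues $\sigma_{12},\sigma_{13},\sigma_{14}$.

Equations (1)–(7) are those of [D, Lemma 13.1 and Theorem 1.3], slightly rewritten. First,

$$D_kF_{ij}=(F_{ik}-F_{ij})F_{kj},\tag{1}$$

$$D_iF_{ij}+D_jF_{ji}+F_{ij}^2+F_{ji}^2+F_{ki}F_{kj}+F_{li}F_{lj}=-K_{ij},\tag{2}$$

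$$D_i\lambda_j=(\lambda_i-\lambda_j)F_{ij},\tag{3}$$

$$\begin{aligned}D_kK_{ij}&=(K_{kj}-K_{ij})F_{ki}+(K_{ki}-K_{ij})F_{kj},\\ D_iK_{ij}&=(K_{kj}-K_{ij})F_{ik}+(K_{lj}-K_{ij})F_{il}.\end{aligned}\tag{4}$$

Equations (4) are the second Bianchi identity and div R = 0. They also hold with $\sigma$ in place of $K$.

Put $H^{ij}_m=e^{-u_i-u_j}\partial_i\partial_ju_m$. Then

$$H^{ij}_k=F_{ij}F_{jk}+F_{ji}F_{ik}-F_{ik}F_{jk},\qquad H^{ij}_i-H^{ij}_j=D_iF_{ji}-D_jF_{ij},$$

and the first of these is equivalent to (1). Omitting the superscript $ij$, we have

$$(\lambda_i-\lambda_j)(H_i-H_j)=(\lambda_i+\lambda_j-2\lambda_k)H_k+(\lambda_i+\lambda_j-2\lambda_l)H_l,\tag{5}$$

$$(\sigma_{ik}-\sigma_{jk})(H_i-H_j)=3\sigma_{ij}(H_k-H_l),\tag{6}$$

$$B_{ij}:=Z_lH_k+Z_kH_l=0.\tag{7}$$

Here, for an even permutation $(i,j,k,l)$,

$$Z_l=(\lambda_i-\lambda_j)\sigma_{ij}+(\lambda_j-\lambda_k)\sigma_{jk}+(\lambda_k-\lambda_i)\sigma_{ki}.$$

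We need the derivatives of $Z_4$. Write $Z_4=\sum_{m\le3}\lambda_mA_m$, where $A_1=\sigma_{12}-\sigma_{13}$ and $A_2,A_3$ are obtained by cyclic permutation of $1,2,3$. All $A_m$ are nonzero. From (3) and (4),

$$D_1Z_4=-2(F_{12}+F_{13})Z_4-4\lambda_1A_1F_{14},\qquad D_4Z_4=-4\sum_{m\le3}\lambda_mA_mF_{4m},\tag{8}$$

and cyclically in $1,2,3$. Note also that $Z_4=0$ means that the three points $(\lambda_m,K_{m4})\in\mathbb R^2$ are collinear.

## 3. The constraints are nondegenerate

Define

$$\Delta_{12}=(Z_4F_{13}+Z_3F_{14})^2+(Z_4F_{23}+Z_3F_{24})^2+Z_4^2(F_{31}-F_{32})^2+Z_3^2(F_{41}-F_{42})^2,$$

and define $\Delta_{ij}$ by permuting indices. The four expressions being squared are, up to sign, the partial derivatives of the polynomials (7) with respect to $F_{12}$ and $F_{21}$.

**Proposition 4.** *On a connected chart of generic points, $\Delta_{12}\equiv0$ implies $F_{12}\equiv0$ or $F_{21}\equiv0$.*

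*Proof.* All equalities below are identities between analytic functions, which form an integral domain. Suppose that $\Delta_{12}=0$ and $F_{12}F_{21}\neq0$. Let $\alpha$ range over $\{1,2\}$, and write

$$\lambda_{1,2}=\ell\pm\mu,\quad\lambda_{3,4}=-\ell\pm\nu,\quad\sigma_{12}=a,\quad\sigma_{13}=-\tfrac a2+\tau,\quad\rho=\tau/\mu.$$

The functions $\mu,\nu,\tau$ have no zeros. We have

$$Z_4=3a\mu+\tau(2\nu-4\ell),\qquad Z_3=-3a\mu-\tau(2\nu+4\ell),$$

$$K_{13}-K_{23}=\mu+2\tau,\qquad K_{14}-K_{24}=\mu-2\tau.$$

If $F_{31}=F_{32}$ and $F_{41}=F_{42}$, then (2) gives, for $m=3,4$,

$$K_{2m}-K_{1m}=D_1F_{1m}-D_2F_{2m}+F_{1m}^2-F_{2m}^2+F_{21}F_{2m}-F_{12}F_{1m}.\tag{9}$$

Up to interchanging 3 and 4, there are three cases.

**Case A: $Z_3Z_4\ne0$.** Then (9) applies, and $Z_3F_{\alpha4}=-Z_4F_{\alpha3}$. The equation $B_{12}=0$ becomes $(Z_3+Z_4)F_{13}F_{23}=0$. By (1) and $F_{12}F_{21}\ne0$, if one of $F_{13},F_{23}$ vanishes then both do. So in every event $F_{\alpha3}=F_{\alpha4}$. Now (9) gives $\tau=0$, a contradiction.

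**Case B: $Z_4=0\neq Z_3$.** Then $F_{41}=F_{42}=:\phi$. By (8),

$$\lambda_mF_{m4}=0\quad(m\le3),\qquad\lambda_3(F_{43}-\phi)=0.$$

Since $\lambda_1\ne\lambda_2$, one of $F_{14},F_{24}$ vanishes, and so both do.

Suppose $\lambda_3\neq0$. Then $F_{m4}=0$ and $F_{4m}=\phi$ for all $m\le 3$, and (2) shows that all $K_{m4}$ are equal. By (4),

$$0=D_4(K_{14}-K_{24})=\phi(K_{13}-K_{23})=2\mu\phi.$$

Thus $e_4$ is parallel, contrary to irreducibility.

Hence $\lambda_3=0$, and (3) gives $F_{13}=F_{23}=F_{43}=0$. Call a function *basic* if $D_1$ and $D_2$ annihilate it. By the bracket relations, $D_3$ and $D_4$ preserve basic functions. By (1), (3) and (4), the functions $\ell,\nu,a,\phi,F_{34},\rho$ are basic, while $D_1\mu=-2F_{12}\mu$. Equation (2) reads

$$-K_{\alpha4}=D_4\phi+\phi^2+F_{3\alpha}F_{34}.$$

Since $K_{14}+K_{24}$ is basic, so is $F_{34}(F_{31}+F_{32})$. Also $F_{34}(F_{31}-F_{32})=(2\rho-1)\mu$. Multiplying the basic function

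$$2D_3\ell=-\ell(F_{31}+F_{32})-\mu(F_{31}-F_{32})$$

by $F_{34}$, we see that $(2\rho-1)\mu^2$ is basic. Applying $D_1$ gives $2\rho=1$.

Thus $K_{14}=K_{24}$ and $F_{34}(F_{31}-F_{32})=0$. If $F_{31}=F_{32}$, then (9) gives $\mu=0$. So $F_{34}=0$, and (2) gives $K_{34}=0$. By collinearity all $K_{m4}$ vanish, so $\lambda_4$ is constant. Then $0=D_4\lambda_4=-3\lambda_4\phi$, where $\lambda_4\ne\lambda_3=0$. Again $e_4$ is parallel, a contradiction.

**Case C: $Z_3=Z_4=0$.** Then $\ell=0$, so no $\lambda_m$ vanishes. By (8) and its analogue for $Z_3$, all $F_{m3}$ and $F_{m4}$ vanish. Hence $\nu$ is constant and $0=K_{34}=a+s/12$. So $\rho=-3a/(2\nu)$ is constant as well. Interchanging 3 and 4 changes the sign of $\rho$, so we may assume $2\rho+1\ne0$. Equation (2) now reads

$$-D_3F_{3\alpha}-F_{3\alpha}^2=K_{\alpha3}=(\rho+\tfrac12)(\nu+\lambda_\alpha).$$

From $D_3\ell=0$ we get $\sum_\alpha(\nu-\lambda_\alpha)F_{3\alpha}=0$. So $F_{31}=\beta(\nu+\mu)$ and $F_{32}=-\beta(\nu-\mu)$ for some function $\beta$. Applying $D_3$ once more gives

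$$\sum_\alpha(\nu-\lambda_\alpha)(K_{\alpha3}+2F_{3\alpha}^2)=0,\quad\text{that is,}\quad4\nu\beta^2=-(2\rho+1).$$

Thus $\beta$ is a nonzero constant, and $D_1F_{32}=\beta D_1\mu=-2\beta\mu F_{12}$. But (1) gives $D_1F_{32}=2\beta\nu F_{12}$. Hence $\lambda_3-\lambda_2=\nu+\mu=0$, a contradiction. ∎

## 4. Proof of Theorem 1

Consider the map

$$J=\big((K_{ij})_{i<j},\ (F_{ij})_{i\neq j},\ (D_iF_{ij},D_jF_{ij})_{i<j}\big)\in\mathbb R^{30}.$$

Since $F_{ij}=(\nabla_{e_i}\mathrm{Ric})(e_j,e_j)/(\lambda_i-\lambda_j)$, its value at a point is determined by the components of $R,\nabla R,\nabla^2R$ there. By (1), (2), (4) and (5), all $D_mK_{ij}$ and $D_mF_{ij}$ are universal rational functions of $J$, whose denominators are differences $\lambda_i-\lambda_j$.

Call a generic point *regular* if each of the eighteen functions $F_{ij},\Delta_{ij}$ either is nonzero there or vanishes near it. By analyticity, regular points form a dense open set. The *pattern* $\mathcal P$ of a regular point is the set of those functions that vanish. By Proposition 4 and irreducibility, it is *admissible* in the following sense:

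- if $\Delta_{ij}\in\mathcal P$, then $F_{ij}\in\mathcal P$ or $F_{ji}\in\mathcal P$;
- there is no $i$ such that $F_{ij},F_{ji}\in\mathcal P$ for all $j\ne i$.

Fix an admissible $\mathcal P$. Let $\Omega\subset\mathbb R^{30}$ be the open set where the $\lambda_i$ are distinct, the $\sigma_{1j}$ are distinct, and the $F_{ij},\Delta_{ij}$ outside $\mathcal P$ are nonzero.

**The system closes.** Consider the commutation rules for $D_mD_nF_{ij}$, the first derivatives of (1), (2) and (5), and the second derivatives of (7) and of the equations $F_{ij}=0$ for $F_{ij}\in\mathcal P$. They form a linear system for the unknowns $D_mD_nF_{ij}$, whose coefficients and right-hand sides are rational in $J$. We show that its homogeneous part is injective at every point of $\Omega$.

A homogeneous solution is a family of quadratic forms $f_{ij}$ on $\mathbb R^4$ such that

$$\partial_kf_{ij}=0,\qquad\partial_if_{ij}+\partial_jf_{ji}=0,\qquad\partial_jf_{ij}=\partial_if_{ji},$$

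$$\sum_{m\ne n}\frac{\partial B_{ij}}{\partial F_{mn}}f_{mn}=0,\tag{10}$$

and $f_{ij}=0$ for $F_{ij}\in\mathcal P$. The first line gives

$$f_{ij}=2c_{ij}x_ix_j-c_{ji}(x_i^2-x_j^2)$$

with constants $c_{ij}$. So $f_{ij}$ and $f_{ji}$ are either both zero or linearly independent.

The coefficients of $x_1x_2$ in (10), for $B_{13}$ and for $B_{23}$, give

$$Z_4(F_{31}-F_{32})c_{12}=Z_4(F_{31}-F_{32})c_{21}=0.\tag{11}$$

So the term containing $f_{12}$ in (10) for $B_{13}$ vanishes. The same holds after any permutation of the indices. Hence (10) for $B_{12}$ reduces to

$$(Z_4F_{23}+Z_3F_{24})f_{12}+(Z_4F_{13}+Z_3F_{14})f_{21}=0.$$

Together with (11) and its analogue with 3 and 4 interchanged, this shows that $f_{12}=f_{21}=0$ whenever $\Delta_{12}\neq0$. If $\Delta_{12}\in\mathcal P$, admissibility gives the same conclusion. The other pairs are treated in the same way, which proves injectivity.

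If $A$ is the matrix of the system, then $(A^{\mathsf T}A)^{-1}A^{\mathsf T}$ is a rational left inverse. We obtain rational vector fields $V_1,\dots,V_4$, without poles on $\Omega$, such that

$$D_iJ=V_i(J)\tag{12}$$

near every regular point of pattern $\mathcal P$. Their $K$- and $F$-components are the universal functions described above. So (1)–(4) hold identically with $V_i$ in place of $D_i$.

**The set $\mathcal E$.** The components of the $V_i$ lie in a Noetherian ring $\mathbb R[J,1/q]$, where the polynomial $q$ has no zeros on $\Omega$. Let $I$ be the smallest ideal that is stable under all $V_i$ and contains both $\mathcal P$ and the components of

$$[V_i,V_j]-F_{ji}V_i+F_{ij}V_j.$$

It is finitely generated, so its zero set $\mathcal E_{\mathcal P}\subset\Omega$ is semialgebraic. By (12), this set contains the value of $J$ at every regular point of pattern $\mathcal P$.

Conversely, let $J_0\in\mathcal E_{\mathcal P}$. By analyticity, $\mathcal E_{\mathcal P}$ is invariant under the local flows of the $V_i$. The orbit $L\subset\mathcal E_{\mathcal P}$ of $J_0$ is an immersed analytic submanifold [Na]. On $L$ we have $[V_i,V_j]=F_{ji}V_i-F_{ij}V_j$. The formal Jacobi identity for these brackets is

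$$V_kF_{ji}-V_jF_{ki}=F_{jk}F_{ki}-F_{kj}F_{ji},$$

which follows from (1).

These are the hypotheses of Cartan's third theorem [Br, Theorem 2]. It provides a frame $e_i$ near $0\in\mathbb R^4$ and a map $J$ into $L$, with $J(0)=J_0$, satisfying (12) and $[e_i,e_j]=F_{ji}e_i-F_{ij}e_j$. It also says that they are unique up to local diffeomorphism.

Declare this frame orthonormal. By (1) and (2) the curvature is diagonal, with components $K_{ij}$. By (3) the Ricci tensor is Codazzi. The spectra of Ric and $W^+$ are simple. A local product with harmonic curvature and simple Ricci spectrum would have a parallel $e_i$, which admissibility excludes. So the metric is nonstandard, and $0$ is a regular point of pattern $\mathcal P$.

Put $\mathcal E=\bigcup_{\mathcal P}\mathcal E_{\mathcal P}$. The value of $J$ at a regular point determines its pattern, and hence determines the framed germ. Both parts of Theorem 1 follow. ∎

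## 5. Uniqueness along a fixed surface

Let $g$ be any four-dimensional metric with harmonic curvature. Let $\Sigma$ be a surface in the zero set of a nontrivial Killing field $\xi$. Then $\Sigma$ is totally geodesic. In Fermi coordinates $(w,z)\in\Sigma\times\mathbb C$, the flow of $\xi$ rotates $z$.

**Lemma 5.**

(a) *If $W$ or $b$ vanishes on an open subset of $\Sigma$, then it vanishes identically.*

(b) *Suppose the Fermi coordinates are defined by a parallel normal frame. Among rotation-invariant metrics with harmonic curvature in such coordinates, $g$ is determined by its restriction to $\Sigma$ and the values of R along $\Sigma$.*

*Proof.* We first consider tensor fields on flat $\mathbb R^2\oplus\mathbb C$ that are rotation-invariant, depend only on $z$, and are homogeneous polynomials of degree $m\geq1$ in $\mathrm{Re}\,z,\mathrm{Im}\,z$. Let $v,v'\in\mathbb R^2$.

A divergence-free Codazzi tensor $c$ of this kind is zero. Indeed, the Codazzi equation makes $c(v,\cdot)$ constant, hence zero. Also $\mathrm{tr}\,c$ is constant, hence zero. So $c=\mathrm{Re}(Cz^m\,dz^2)$, and rotation invariance forces $C=0$.

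A divergence-free algebraic curvature tensor $S$ of this kind that satisfies the second Bianchi identity is also zero. The previous paragraph applies to its Ricci contraction and to each $S(\cdot,v,\cdot,v)$. The second Bianchi identity gives $S(v,v',\cdot,\cdot)=0$. By polarization and the first Bianchi identity, all components with two arguments in $\mathbb R^2$ vanish. The remaining components are then, up to sign, components of the Ricci contraction.

For (a), apply these two facts to the lowest nonzero term in the $z$-expansion of $b$ or $W$.

For (b), suppose two such metrics differ. Let $\gamma$ be the lowest nonzero term of their difference, frozen at a point of $\Sigma$ where it does not vanish. It has degree $k\ge2$. Its flat linearized curvature $S$ vanishes: by hypothesis if $k=2$, and by the above if $k\ge3$.

Let $E$ be the radial vector field of $\mathbb C$. The Gauss lemma gives $\gamma(E,\cdot)=0$. Therefore

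$$-2S(\partial_\alpha,E,\partial_\beta,E)=\big[k(k-1)+(k-1)(\epsilon_\alpha+\epsilon_\beta)+2\epsilon_\alpha\epsilon_\beta\big]\gamma_{\alpha\beta},$$

where $\epsilon_\alpha$ is 1 for normal indices and 0 for tangential ones. Hence $\gamma=0$, a contradiction. ∎

## 6. Proof of Theorem 3

### Step 1. Coordinates along Σ

By Lemma 5(a), there is a point $q\in\Sigma$ with $W(q)\ne0$. Along $\Sigma$, the operators $W^\pm$ are rotation-invariant and have the same spectrum. So this spectrum has the form $(a,-a/2,-a/2)$.

Near $q$, let $\omega^\pm$ be analytic unit eigenvectors of $W^\pm$ for the eigenvalue close to $a(q)$. The bivectors $\omega^+\pm\omega^-$ define an analytic, rotation-invariant orthogonal splitting $TM=T'\oplus T''$, with $T''=T\Sigma$ along $\Sigma$. At generic points we can label the frame so that $T'=\langle e_1,e_4\rangle$ and $T''=\langle e_2,e_3\rangle$. Both distributions are therefore integrable.

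A neighbourhood of $q$ is thus a product $\mathbb D\times\Sigma_0$ of the two leaves through $q$. The flow of $\xi$ preserves both foliations and fixes $\Sigma_0$, so it acts only on the disc $\mathbb D$. Hence $\xi=\xi^1e_1+\xi^4e_4$.

For $j=2,3$, the Killing equation and $\xi\lambda_j=0$ give

$$\xi^1F_{1j}+\xi^4F_{4j}=0,\qquad(\lambda_1-\lambda_j)\xi^1F_{1j}+(\lambda_4-\lambda_j)\xi^4F_{4j}=0.$$

Suppose $\xi^1\xi^4\not\equiv0$. Then $F_{1j}=F_{4j}=0$. By (3) and analyticity, $b$ restricts to a Codazzi tensor of constant trace on each leaf of $T'$. Its trace-free part is the real part of a rotation-invariant holomorphic quadratic differential on a disc, so it vanishes. This contradicts $\lambda_1\neq\lambda_4$. So we may assume that $\xi$ is a multiple of $e_4$, and assertion 1 follows by analyticity.

The coordinates $x_1,x_4$ are constant along $T''$, so they are functions on $\mathbb D$. We can take them to be the geodesic polar coordinates of $\mathbb D$, with $x_1=r$. Likewise $x_2,x_3$ are coordinates on an open set $U\subset\Sigma_0$, which we shrink freely.

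By analyticity, $g=\sum e^{2u_i}dx_i^2$ and (1)–(7) hold on $(\mathbb D\setminus0)\times U$. The functions $u_1,u_2,u_3$ and $u_4-\log r$ are analytic in $(r^2,x_2,x_3)$. The reflection $x_4\mapsto-x_4$ is an isometry. So the normal bundle of $U$ is flat, and Lemma 5(b) is available.

### Step 2. The equations on Σ

Let $\{j,l\}=\{2,3\}$. At $r=0$ put

$$f=e^{u_1}=e^{u_4}/r,\qquad\varphi_j=D_j\log f,\qquad y_j=\partial_r^2u_j,\qquad\kappa_j=y_j/f^2,$$

$$N=K_{14},\qquad G=K_{23},\qquad k_j=K_{1j}=K_{4j},\qquad\Lambda=N+\varphi_2^2+\varphi_3^2.$$

Then $F_{j1}=F_{j4}=\varphi_j$ and $F_{1j}F_{14}=\kappa_j$ at $r=0$. Also $3a=N+G-k_2-k_3$. Letting $r\to0$ in (4) and (2), we obtain

$$\begin{aligned}D_jN&=2\varphi_j(k_j-N),&D_jk_j&=\varphi_j(N-k_j)+F_{jl}(k_l-k_j),\\D_jG&=2\varphi_j(k_l-G),&D_jk_l&=\varphi_j(G-k_l)+F_{jl}(k_j-k_l),\end{aligned}\tag{13}$$

$$-k_j=D_j\varphi_j+\varphi_j^2+F_{lj}\varphi_l+\kappa_j.\tag{14}$$

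From (1) we obtain

$$D_j\varphi_l=(F_{lj}-\varphi_l)\varphi_j,\qquad D_jy_l=(y_j-y_l)F_{jl}+\varphi_jy_l.\tag{15}$$

These equations imply

$$D_ja=-3\varphi_ja,\qquad D_j\Lambda=-2\varphi_j(\Lambda+\kappa_j).\tag{16}$$

*We have $k_2\not\equiv k_3$.* Otherwise (13) gives $\varphi_j(N-G)=0$. By Lemma 5(a) applied to $b$, we have $N\not\equiv G$. So $\varphi_j=0$, and $N,G,k_j$ are constant. By Lemma 5(b), the local rotations of $U$ about any point $w$ extend to isometries fixing the normal disc at $w$. Then Ric has a multiple eigenvalue on an open set, a contradiction.

*We have $(y_2,y_3)\not\equiv0$.* Otherwise $f^2\Lambda$ is a constant $C$, by (16). Consider the warped product $g|_U+f^2h^C$, where $h^C$ is a disc metric of constant curvature $C$. By (14) and (15), its curvature is diagonal with components $N,G,k_j$. It satisfies (3), so it has harmonic curvature. By Lemma 5(b) it is locally isometric to $g$. But it has a double Ricci eigenvalue, a contradiction.

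At $r=0$ we have $Z_2=Z_3=0$ and $Z_4=3a(k_2-k_3)$. The coefficients of $r$ in $B_{12}=B_{13}=0$ therefore give

$$\partial_2y_3=\partial_3y_2=0,\quad\text{and hence}\quad(y_l-y_j)F_{jl}=\varphi_jy_l.\tag{17}$$

If $y_2\equiv y_3$, then $\varphi_j=0$, and (14) gives $k_2=k_3$. So we may define $\theta=y_3/(y_3-y_2)$. Then

$$F_{23}=\theta\varphi_2,\qquad F_{32}=(1-\theta)\varphi_3,\qquad\theta\kappa_2+(1-\theta)\kappa_3=0.\tag{18}$$

It follows that $H_1^{23}=H_4^{23}=0$ on $U$. Using (5), we get

$$\partial_2\partial_3\log f=0,\qquad\partial_2\partial_3(u_2-u_3)=0\qquad\text{on }U.\tag{19}$$

### Step 3. The second Killing field

We claim that $\varphi_2\varphi_3\equiv0$. Suppose not. By (19), we can reparametrize $x_2$ and $x_3$ so that $f=e^{x_2+x_3}$. Then $D_j=\varphi_j\partial_j$. Put $\zeta=\partial_2+\partial_3$. Equations (18) and (19) give $\zeta\theta=0$.

If $y_2y_3\not\equiv0$, then $\zeta(y_2/y_3)=0$. By (17), there is a constant $c$ with $\partial_jy_j=-cy_j$ for both $j$. If $y_2y_3\equiv0$, then $\theta$ is 0 or 1, and we put $c=0$. In either case

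$$\partial_2\theta=-\partial_3\theta=c\,\theta(1-\theta).$$

Substitute (18) and (14) into $-G=D_2F_{23}+D_3F_{32}+F_{23}^2+F_{32}^2$. The result is

$$G-\theta k_2-(1-\theta)k_3=\varepsilon(\varphi_2^2+\varphi_3^2),\qquad\varepsilon:=(2-c)\theta(1-\theta).\tag{20}$$

By (13),

$$(\zeta+4)N=(\zeta+4)G=2(k_2+k_3)=\tfrac s3-2a,\qquad(\zeta+4)k_j=N+G+k_2+k_3.$$

Applying $\zeta+4$ to (20) thus gives

$$-3a=\varepsilon\,(\zeta+4)(\varphi_2^2+\varphi_3^2).$$

In particular $\varepsilon\ne0$, so $c\ne2$ and $y_2y_3\neq0$. By (16), we have $(\zeta+4)\Lambda=-2(\kappa_2+\kappa_3)$. Therefore

$$\frac s3-a\Big(2+\frac3\varepsilon\Big)+2(\kappa_2+\kappa_3)=0.$$

The three terms lie in the eigenspaces of $\zeta$ for the eigenvalues $0$, $-6$ and $-4-c$. Since $c\ne2$, the middle term vanishes, so $\varepsilon=-3/2$. Then $\theta$ is constant, $c=0$, and $\theta(1-\theta)=-3/4$. The last term must now vanish as well, which gives $\theta=1/2$. This contradiction proves the claim.

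We may therefore assume $\varphi_3=0$. Then $F_{32}=0$, and by (13) the functions $N,G,k_j$ are independent of $x_3$. By (19), so are $u_2|_U$ and $u_3|_U$, after a reparametrization of $x_3$. By Lemma 5(b), $\partial_3$ extends to a Killing field that commutes with $\xi$. Local Killing fields of analytic metrics continue along paths [No]. This proves assertion 2.

### Step 4. The second Killing field has no zeros

Suppose a field as in assertion 2 vanishes at $q\in\Sigma$. Together with $\xi$, it generates a two-torus of local isometries fixing $q$. This torus contains a circle, with generator $\xi'$, that fixes the normal surface $\Sigma'$ at $q$. Steps 1 and 2 apply to both $(\xi,\Sigma)$ and $(\xi',\Sigma')$. We label the frame so that $\xi'$ is a multiple of $e_3$.

On $\Sigma$, let $t$ be the distance from $q$, and let a prime on a function denote $d/dt$. Put

$$\varphi=\varphi_2=-\frac{a'}{3a},\qquad\psi=F_{23}=\frac1t+O(t),\qquad\omega=\frac\varphi\psi,\qquad\delta=k_2-k_3.$$

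By analyticity, (14) and (17) hold for all small $t>0$. They give

$$\kappa_3=C|a|^{2/3},\qquad\kappa_2=(1-\omega)\kappa_3,\qquad k_3=-\varphi\psi-\kappa_3,\tag{21}$$

where $C$ is constant, and $C\ne0$ by Step 2. If $a(q)=0$, then $\varphi\psi$ is unbounded near $q$, contrary to (21). So $a(q)\neq0$.

Step 1 now gives coordinates around $q$ that are geodesic polar on both $\Sigma'$ and $\Sigma$, with $x_1=r$ and $x_2=t$. The functions $u_1$, $u_2$, $u_3-\log t$ and $u_4-\log r$ are analytic in $X=r^2$ and $Y=t^2$, and they vanish at $q$. Put

$$P=2\partial_Xu_3(q),\qquad Q=2\partial_Yu_4(q).$$

On $\Sigma$ we have $y_3=P\neq0$ and $y_2=P(1-\omega)$. By symmetry, $Q\ne0$.

Let $N_0,G_0,k_0$ be the values of $N,G,k_2=k_3$ at $q$. Along $\Sigma$, modulo $Y^2$, equations (13) give

$$\begin{gathered}\omega=QY,\qquad f^2=1+QY,\qquad\delta=\tfrac Q4(N_0-G_0)Y,\\N=N_0+Q(k_0-N_0)Y,\qquad G=G_0+Q(k_0-G_0)Y,\\k_3=k_0+\tfrac Q8(N_0+3G_0-4k_0)Y.\end{gathered}\tag{22}$$

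We compute $\partial_X\partial_YK_{34}(q)$ in two ways.

*First computation.* The coefficients of $r$ in (4) give, on $\Sigma$,

$$3\partial_XK_{34}-\partial_XK_{13}=y_3(N-k_3),\qquad3\partial_XK_{13}-\partial_XK_{34}=y_2(G-k_3).$$

So $8\partial_XK_{34}=P[3(N-k_3)+(1-\omega)(G-k_3)]$. By (22),

$$\partial_X\partial_YK_{34}(q)=-\tfrac7{16}PQ(N_0+G_0-2k_0).\tag{23}$$

*Second computation.* Equation (2) reads $-K_{34}=F_{13}F_{14}+F_{23}F_{24}$. Put $m_i=\partial_t\partial_Xu_i$ on $\Sigma$, so that $m_3=0$ and $m_2=y_2'/2$. The coefficients of $r$ in the formula for $H_4^{12}$ and in (6) give

$$2m_4=y_2\varphi+m_1-m_4,\qquad m_1-m_2=m_3-m_4.$$

Hence $8m_4=P[2\varphi(1-\omega)-\omega']$. Using $\varphi'=-k_2-\varphi^2-\kappa_2$, $\psi'=-G-\psi^2$ and (21), we rewrite this as

$$8\psi m_4=P[\delta+\omega(k_3-G)].$$

Since $F_{23}F_{24}=e^{-2u_2}\partial_tu_3\,\partial_tu_4$, we get on $\Sigma$

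$$\partial_X(F_{23}F_{24})=-P(1-\omega)\varphi\psi+\tfrac P8[\delta+\omega(k_3-G)].$$

Here $\varphi\psi=-k_3-P/f^2$, and its value at $q$ is $Q$. By (22),

$$\partial_X\partial_Y(F_{23}F_{24})(q)=PQ\big[Q-P+\tfrac1{32}(5N_0+7G_0-12k_0)\big].$$

Interchanging $\Sigma$ and $\Sigma'$ gives the same formula for $F_{13}F_{14}$, with $P\leftrightarrow Q$ and $N_0\leftrightarrow G_0$. Adding the two, we find

$$\partial_X\partial_YK_{34}(q)=-\tfrac38PQ(N_0+G_0-2k_0).\tag{24}$$

Since $PQ(N_0+G_0-2k_0)=3PQ\,a(q)\neq0$, equations (23) and (24) contradict each other. This proves assertion 3.

Finally, the restrictions to $\Sigma$ of local Killing fields commuting with $\xi$ form a local system of tangent vector fields. By assertions 2 and 3, it spans a subbundle of $T\Sigma$ of rank one or two. In rank one this is the required line field. In rank two, $\mathrm{Ric}|_{T\Sigma}$ has constant eigenvalues. They are distinct by Step 2, and either eigenspace is a line field. ∎

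## 7. Proof of Theorem 2

We use Kobayashi's theorem [K]: on a compact manifold, $\chi(M)$ is the sum of the Euler characteristics of the components of the zero set of any Killing field.

Suppose that $M$ is compact and nonstandard, and that a nontrivial Killing field $\xi$ vanishes on a surface. By Theorem 3, $\xi^\flat\wedge d\xi^\flat=0$, and so $d\xi^\flat\wedge d\xi^\flat=0$. Hence $\xi$ has no isolated zeros. Every component of its zero set is then a compact surface with a line field. Therefore:

$(*)$ *If a nontrivial Killing field on a compact nonstandard manifold vanishes on a surface, then $\chi(M)=0$.*

**Cases 2 and 3.** Let $M$ be nonstandard with $\chi(M)\ne0$. By $(*)$, a nontrivial Killing field has only isolated zeros, so its existence forces $\chi(M)>0$. This proves case 3.

A two-torus of isometries would have a fixed point, and hence a circle subgroup fixing a surface. This contradicts $(*)$. So an isometry algebra of dimension at least two must be $\mathfrak{su}(2)$.

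Near a generic point, Killing fields preserve the frame, so they have the form $\sum\xi_i(x_i)\partial_i$. But $\mathfrak{su}(2)$ has no subalgebra of codimension one, so it cannot act nontrivially on an interval. This proves case 2.

**Case 1.** Suppose that $M$ is nonstandard and locally a warped product somewhere. By irreducibility and [DP, Corollary 1.3], the fibre is one-dimensional. It is spanned by a Killing field $\xi$ that is a Ricci eigenvector field with integrable orthogonal complement. Call such a field *principal*.

By [No], $\xi$ extends to the universal cover $\tilde M$. Up to constant factors there are at most four principal fields. After passing to a finite cover of $M$, we may therefore assume that deck transformations multiply $\xi$ by constants.

*A principal field without zeros is parallel.* This is a scale-invariant form of the argument in [DP, Theorem 1.4]. Put $e_4=\xi/|\xi|$, so that $F_{4m}=0$ and $F_{m4}=D_m\log|\xi|$. The vector field dual to $R(\nabla\log|\xi|,e_4,\cdot,e_4)$ descends to $M$. By (4) and (2), its divergence is

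$$\mathrm{div}\sum_{m\le3}K_{m4}F_{m4}e_m=\sum_{m\le3}K_{m4}\Big(D_mF_{m4}+F_{m4}^2+\sum_{n\ne m,4}F_{nm}F_{n4}\Big)=-\sum_{m\le3}K_{m4}^2.$$

Integration gives $K_{m4}=0$. So $|\xi|$ is a positive affine function on every complete geodesic orthogonal to $\xi$. It is therefore constant, and $\xi$ is parallel.

By irreducibility, $\xi$ must have a zero. There $\nabla\xi$ has rank two, so $\xi$ vanishes on a surface and its flow is periodic. Deck transformations preserve the period, so they send $\xi$ to $\pm\xi$ (compare [DP2, Lemma 1.1]). Thus $\xi$ generates a circle action with a fixed surface on a finite cover of $M$.

By $(*)$, $\chi(M)=0$. Also, $M$ is not aspherical, because a nontrivial circle action on a closed aspherical manifold has no fixed points [CR]. This proves case 1.

**Maximally warped metrics.** Let $M$ be compact and locally maximally warped, with simple Ricci spectrum somewhere. We do not assume that it is nonstandard. There are three commuting, mutually orthogonal principal fields on $\tilde M$, and (2) and (4) hold. As above, each field is either parallel, or periodic with a zero.

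Suppose all three have zeros. They generate an action of a three-torus with cohomogeneity one. Such an action has at most two singular orbits, each with one-dimensional isotropy. So three independent circles cannot all have fixed points.

Hence one field is parallel, and only one, since the Ricci spectrum is simple. Then $\tilde M=\mathbb R\times M'$, and a two-torus acts on $M'$ with cohomogeneity one and two singular orbits. Thus $M'$ is a compact simply connected three-manifold with harmonic curvature. It is conformally flat with constant scalar curvature, so it is a round sphere by the theorems of Kuiper [Ku] and Obata [O]. This contradicts the simplicity of the Ricci spectrum. ∎
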